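# Polynomial Liouville integrability of magnetic flows on compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolsinov and Jovanović proved that magnetic geodesic flows of normal metrics on compact homogeneous spaces $G/H$ are integrable in the noncommutative sense. For adjoint orbits with the Kirillov field they proved Liouville integrability by polynomial integrals. We prove polynomial Liouville integrability for every invariant magnetic field, with $G$ semisimple, whenever $H$ is connected and normalised by a maximal torus, apart from one exception inside $E_8$. We also treat generalised symmetric spaces with connected isotropy and all real flag manifolds, and we allow pendulum potentials with no genericity assumption. The noncommutative theorem is extended to these fields and potentials for every closed $H$. The main tool is that, along an isospectral family of Lax matrices, the Kirillov form is a polynomial in the spectral parameter.

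## 1. Introduction

### 1.1. The systems

A *compact Lie algebra* is a real Lie algebra with an invariant scalar product $\langle\cdot,\cdot\rangle$, which identifies it with its dual. For a subalgebra $\mathfrak k$ we write $\mathfrak k'=[\mathfrak k,\mathfrak k]$, $\mathfrak z(\mathfrak k)$ for its centre, and $x_{\mathfrak k}$ for the orthogonal projection of $x$ to $\mathfrak k$. The stabilisers of a vector $a$ are $G_a$ and $\mathfrak g_a$.

Let $G$ be a compact connected Lie group, $H$ a closed subgroup and $\mathfrak v=\mathfrak h^\perp$. Then $T^*(G/H)=G\times_H\mathfrak v$. An $H$-fixed element $c\in\mathfrak g$ defines a closed invariant 2-form on $G/H$ by
$$\Omega_c(\xi_1,\xi_2)=-\langle c,[\xi_1,\xi_2]\rangle,\qquad \xi_1,\xi_2\in\mathfrak v .$$
If $G$ is semisimple, every closed invariant 2-form arises in this way, since $H^1(\mathfrak g)=H^2(\mathfrak g)=0$.

An orthogonal $G$-module $\mathfrak p$ is an *s-representation* if the orthogonal sum $\tilde{\mathfrak g}=\mathfrak g\oplus\mathfrak p$ is a compact Lie algebra whose bracket extends that of $\mathfrak g$ and its action on $\mathfrak p$, with $[\mathfrak p,\mathfrak p]\subset\mathfrak g$. The adjoint module $\mathfrak p=\mathfrak g$ is an example: take $\mathfrak g\oplus\mathfrak g$ with its diagonal and antidiagonal.

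Throughout, we assume that
$$a,b\in\mathfrak p,\qquad c\in\mathfrak g_a,\qquad H\text{ fixes }a\text{ and }c .$$
Let $\Sigma(a,b,c)$ be the system on $T^*(G/H)$ with symplectic form $\omega_{\rm can}+\rho^*\Omega_c$, where $\rho$ is the bundle projection, and Hamiltonian
$$E[g,\eta]=\tfrac12|\eta|^2+\langle b,ga\rangle .$$
For $a=b=0$ this is the magnetic geodesic flow of the normal metric. For $\mathfrak p=\mathfrak g$ it is the magnetic pendulum. For $SO(n)$ acting on symmetric matrices it is a system of Neumann type.

A *polynomial* integral is a real-analytic integral that is polynomial in the momenta. A system is *polynomially Liouville integrable* if it has $\dim G/H$ commuting polynomial integrals that are independent on an open dense set. A Poisson algebra of functions is *complete* if the common kernel of their differentials is isotropic at a generic point. This is the condition $\mathrm{ddim}+\mathrm{dind}=\dim T^*(G/H)$ of [4]. Noncommutative integrability means that there is a complete algebra of integrals.

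### 1.2. Previous results

Extending work of Efimov [8], Bolsinov and Jovanović [4] proved:

1. noncommutative integrability for $a=b=0$ and $c\in\mathfrak h$;
2. polynomial Liouville integrability on adjoint orbits $G/G_a$ for $c=\epsilon a$ and $b=0$;
3. the same for the pendulum on an adjoint orbit of a semisimple group, if the orbit is generic or $b$ is generic and regular.

Later work includes magnetic and potential systems on Stiefel varieties [9] and an algebraic treatment of superintegrability on adjoint orbits [11].

Polynomial Liouville integrability is open in general, even without field or potential. One calls $(G,H)$ an *integrable pair* if some commutative set of $G$-invariant polynomial functions on $T^*(G/H)$, together with the Noether integrals, generates a complete algebra. Bolsinov and Jovanović conjectured that all pairs are integrable; see [3, 12]. The main known cases are:

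- spherical and almost spherical pairs (see [22]);
- Stiefel manifolds, flag manifolds and related examples [1, 3], and all adjoint orbits [21];
- $SO(n)/SO(k_1)\times\dots\times SO(k_r)$ [7], Ledger–Obata spaces [12], and the two series of [15];
- suborbits of adjoint orbits, under a sufficient condition of Mykytyuk [20], which he verified for $U(n)$ with complex conjugation.

Complete commutative sets of $\mathfrak k$-invariants on $\mathfrak g$ are known when $\mathfrak k$ is a symmetric subalgebra [19, 23] or the centraliser of an element [13]. Completeness at generic points of $\mathfrak g$ does not suffice here, because homogeneous spaces require completeness on the special subspace $c+\mathfrak v$.

### 1.3. New results

**Theorem 1.** *The system $\Sigma(a,b,c)$ is polynomially Liouville integrable, for every $b$, in each of the following cases.*

**(a)** *$\mathfrak p=\mathfrak g$, the subgroup $H$ is connected and normalised by a maximal torus of $G$, and no ideal $\mathfrak e_8$ of $\mathfrak g$ meets $\mathfrak h$ in a subalgebra of type $4A_2$. Here $a$ and $c$ are arbitrary.*

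**(b)** *$\mathfrak p$ is any s-representation and $H$ is an open subgroup of $G_a$. Here $a$ and $c$ are arbitrary.*

**(c)** *$G$ is semisimple, $H$ is connected, and $\mathfrak h$ is the fixed algebra of an automorphism of $\mathfrak g$ or the common fixed algebra of two involutions. Here $\mathfrak p=\mathfrak g$ and $a,c\in\mathfrak z(\mathfrak h)$.*

**(d)** *$G$ is $SO(n)$, $U(n)$ or $Sp(n)$, and $H$ is the identity component of the centraliser of any subset of $O(n)$, $U(n)$ or $Sp(n)$, respectively. Here $\mathfrak p=\mathfrak g$ and $a,c\in\mathfrak z(\mathfrak h)$.*

Results 2 and 3 of §1.2 are special cases of (b). Case (b) also removes the condition in [20] for orbits of s-representations. Case (a) includes all quotients of $G$ by tori and all homogeneous torus bundles over flag manifolds with $H$ connected. It also includes every simply connected $G/H$ of positive Euler characteristic that has no factor $E_8/4A_2$.

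**Theorem 2.** *For every closed subgroup $H$, every system $\Sigma(a,b,c)$ has a complete algebra of polynomial integrals.*

This contains result 1 of §1.2.

Theorem 1 comes from a general criterion. Call a subalgebra $\mathfrak k$ of a compact Lie algebra $\mathfrak g$ a *step* if one of the following holds.

- **(S)** $\mathfrak k$ is the fixed algebra of an involution of $\mathfrak g$.
- **(I)** $\mathfrak k=\mathfrak g_y$ for a vector $y$ in an s-representation of $\mathfrak g$, with respect to some invariant scalar product. This includes centralisers of elements of $\mathfrak g$.

A subalgebra is *reachable* if it is obtained from $\mathfrak g$ by finitely many successive steps. A subalgebra $\mathfrak u$ is *admissible* if
$$(\mathfrak m^\Gamma)'\subset\mathfrak u\subset\mathfrak m^\Gamma$$
for some reachable $\mathfrak m$ and some finite cyclic or dihedral group $\Gamma$ acting on $\mathfrak m$ by automorphisms.

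**Theorem 3.** *Let $H$ be connected and put $\mathfrak u=\mathfrak h+\mathbb Rc$. Then $\Sigma(a,b,c)$ is polynomially Liouville integrable under either of the following hypotheses.*

**(i)** *$\mathfrak u$ is admissible in $\mathfrak g_a$.*

**(ii)** *There is a reachable $\mathfrak m\subset\mathfrak g_a$, with $\mathfrak u\subset\mathfrak m$ and $\mathfrak z(\mathfrak u)\subset\mathfrak z(\mathfrak m)$, such that the connected subgroups with Lie algebras $\mathfrak m'$ and $\mathfrak h'$ form an integrable pair.*

*If either hypothesis holds with $a=c=0$, then $(G,H)$ is an integrable pair.*

The centraliser of $\mathfrak z(\mathfrak u)$ in $\mathfrak g_a$ is always reachable and satisfies the inclusions in (ii). So, for connected subgroups, the Bolsinov–Jovanović conjecture implies its version with magnetic fields and potentials. By induction on $\dim G$, part (ii) also reduces the conjecture for connected subgroups to the case where $\mathfrak h$ has zero centraliser and lies in no proper symmetric subalgebra.

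**Theorem 4.** *Let a closed connected subgroup $U\subset G\times G$ with admissible Lie algebra act freely on $G$. Then the geodesic flow of the metric induced on the biquotient $G/\!/U$ by a bi-invariant metric is polynomially Liouville integrable. This applies to every torus $U$ acting freely.*

Noncommutative integrability on biquotients was proved in [2].

We do not prove the full conjecture. For example, our results do not cover $E_8/4A_2$, or the quotient of $SU(n)$ by an irreducible $SU(2)$ for large $n$.

### 1.4. Method and credit

The integrals come from classical constructions: the argument shift [16, 18], chains of subalgebras [25], Bogoyavlenski's integrals for symmetric pairs (see [19]), Reyman's Lax matrix [24], and Gaudin-type Lax matrices with a reduction group in the sense of Mikhailov [17]. For cyclic groups, compare [23].

The new ingredient is the proof of completeness. Instead of verifying the rank conditions of Bolsinov's criterion [5], we show directly that level sets are isotropic, so singular strata need no separate treatment. The use of triangularisation is inspired by Ginzburg's proof that the global nilpotent cone is Lagrangian [10]. Two-forms depending on the spectral parameter appear in the work of Krichever and Phong [14].

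## 2. The Kirillov form along isospectral families

A *family* is a real-analytic map defined on a connected open set $S\subset\mathbb R^k$. The symbol $d$ always denotes the differential along $S$.

A family $x$ in a compact Lie algebra $\mathfrak g$ is *isospectral* if it lies in one adjoint orbit. Equivalently, all invariant polynomials are constant along it. In that case let $\omega[x]$ be the pull-back of the Kirillov form:
$$\omega[x](\partial_i,\partial_j)=\langle x,[\eta_i,\eta_j]\rangle,\qquad\text{where }\ \partial_ix=[\eta_i,x].\tag{1}$$
This is an analytic 2-form on $S$ and does not depend on the choice of the $\eta_i$. It has three basic properties.

**(F1)** For a constant scalar $\lambda$ and a constant central element $y$, we have $\omega[\lambda x+y]=\lambda\,\omega[x]$. Isometric automorphisms preserve $\omega[x]$.

**(F2)** A family in a subalgebra $\mathfrak k$ is isospectral in $\mathfrak k$ if and only if it is isospectral in $\mathfrak g$, and the two forms agree.

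Indeed, an orbit of $\mathfrak g$ meets a Cartan subalgebra of $\mathfrak k$ in a finite set. So it meets $\mathfrak k$ in finitely many orbits of $\mathfrak k$, and $S$ is connected. The forms agree by (1).

**(F3)** If $x$ is isospectral and $k$ is a family in the group, then
$$\omega[\mathrm{Ad}_kx]=\omega[x]-d\langle x,k^{-1}dk\rangle .$$

To see this, put $\kappa_i=k^{-1}\partial_ik$. The left side, evaluated on $(\partial_i,\partial_j)$, is
$$\langle x,[\eta_i+\kappa_i,\eta_j+\kappa_j]\rangle=\omega[x](\partial_i,\partial_j)-\langle\partial_ix,\kappa_j\rangle+\langle\partial_jx,\kappa_i\rangle+\langle x,[\kappa_i,\kappa_j]\rangle .$$
Now use $\partial_i\kappa_j-\partial_j\kappa_i=-[\kappa_i,\kappa_j]$.

Formula (1), with $\langle X,Y\rangle=-\operatorname{tr}XY$, also defines $\omega[X]$ for a family of diagonalisable complex matrices with constant characteristic polynomial. Properties (F1) and (F3) still hold. The two definitions agree for skew-Hermitian families.

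**Lemma 5.** *Let $X(t,s)$ be a complex $N\times N$ matrix, analytic in $(t,s)\in D\times S$, where $D\subset\mathbb C$ is a disc about $0$ and the dependence on $t$ is holomorphic. Suppose its characteristic polynomial does not depend on $s$. Then there are an integer $r\ge1$, a ball $S'\subset S$, and 2-forms $\beta(t)$ on $S'$, holomorphic in $t$ near $0$, such that*
$$\omega[X(t^r,\cdot)]=\beta(t)\quad\text{on }S'$$
*for every small $t$, including $t=0$, for which the matrices $X(t^r,s)$, $s\in S'$, are diagonalisable.*

*Proof.* By Puiseux's theorem, after replacing $t$ by $t^r$ we may assume that the eigenvalues $\lambda_1(t),\dots,\lambda_N(t)$ are holomorphic.

Analytic functions on $D\times S$ form an integral domain, and $\det(X-\lambda_1)=0$. Hence there is an analytic vector $v\not\equiv0$ with $Xv=\lambda_1v$. Divide $v$ by the largest possible power of $t$. Then $v(0,s_1)\ne0$ for some $s_1$.

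Near $(0,s_1)$, complete $v$ to a basis by constant vectors. In this basis $X$ is block triangular, and the lower block has eigenvalues $\lambda_2,\dots,\lambda_N$. By induction, after shrinking $D$ and passing to a ball $S'$, we get
$$X=kTk^{-1},$$
where $k$ is analytic and invertible, and $T$ is upper triangular with diagonal independent of $s$.

Fix $t$ for which the matrices are diagonalisable. Let $\mathfrak n$ be the space of strictly upper triangular matrices. The operator $\operatorname{ad}T$ is diagonalisable and preserves $\mathfrak n$. Therefore
$$\partial_iT\in\mathfrak n\cap\operatorname{im}\operatorname{ad}T=[\mathfrak n,T].$$
So we may take $\eta_i\in\mathfrak n$ in (1), which gives $\omega[T]=0$. By (F3), $\omega[X]=-d\langle T,k^{-1}dk\rangle$. The right side is holomorphic in $t$, and we take it as $\beta(t)$. ∎

**Proposition 6.** *Let $L_0,\dots,L_m$ be families in a compact Lie algebra $\mathfrak g$. Suppose $L(z)=\sum_jz^jL_j$ is isospectral for every real $z$.*

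**(i)** *The family $L_m$ is isospectral, and there are 2-forms $\beta_j$ on $S$ such that*
$$\omega[L(z)]=\sum_{j=0}^mz^j\beta_j\quad\text{for all real }z,\qquad\beta_0=\omega[L_0],\qquad\beta_m=\omega[L_m].$$

**(ii)** *If $L_0=a$ is constant, then $(L_1)_{\mathfrak g_a}$ is isospectral and $\beta_1=\omega[(L_1)_{\mathfrak g_a}]$. If $L_m=b$ is constant, then $(L_{m-1})_{\mathfrak g_b}$ is isospectral and $\beta_{m-1}=\omega[(L_{m-1})_{\mathfrak g_b}]$.*

*Proof.* The statements split over the simple ideals and the centre of $\mathfrak g$, and they are trivial for the centre. So we may assume that $\mathfrak g$ is simple. After rescaling, $\mathfrak g\subset\mathfrak u(N)$ with the form $-\operatorname{tr}XY$.

(i) The family $L^\vee(w)=w^mL(1/w)$ is isospectral for real $w\neq0$. By continuity of the invariant polynomials, so is $L^\vee(0)=L_m$.

The polynomial $\det(\lambda-L(z))\in\mathbb C[z,\lambda]$ does not depend on $s$. Let $\mu(z,\lambda)$ be the product of its distinct irreducible factors, taken monic in $\lambda$. For real $z$ the matrix $L(z)$ is diagonalisable, so $\mu(z,L(z))=0$. This identity is polynomial in $z$, so it holds for all complex $z$. Let $Z$ be the finite zero set of the discriminant of $\mu$ in $\lambda$. For $z\notin Z$, the matrix $L(z)$ is diagonalisable for every $s$.

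Locally on $\mathbb C\setminus Z$, the distinct eigenvalues $\lambda_\alpha$ and the spectral projectors $P_\alpha$ are holomorphic in $z$. In (1) we may take
$$\eta_i=\sum_{\alpha\ne\alpha'}\frac{P_\alpha(\partial_iL)P_{\alpha'}}{\lambda_{\alpha'}-\lambda_\alpha}.$$
Thus $\omega[L(z)]$ is holomorphic on $\mathbb C\setminus Z$.

Apply Lemma 5 successively at each point of $Z$, and then to $L^\vee$ at $w=0$, shrinking the ball each time. On the resulting ball $S'$:

- $\omega[L(z)]$ has a finite limit at each $z_0\in Z$;
- this limit equals $\omega[L(z_0)]$ when $z_0$ is real;
- $z^{-m}\omega[L(z)]=\omega[L^\vee(1/z)]\to\omega[L_m]$ as $z\to\infty$.

The removable singularity theorem and Liouville's theorem give (i) on $S'$. Define the $\beta_j$ on all of $S$ by interpolation at $m+1$ real values of $z$. The identities extend from $S'$ to $S$ by analyticity.

(ii) The map $(\zeta,y)\mapsto\mathrm{Ad}_{\exp\zeta}(a+y)$ from $\mathfrak g_a^\perp\times\mathfrak g_a$ to $\mathfrak g$ is a local analytic diffeomorphism at $0$. So, on a small ball in $S$ and for small real $z$,
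$$L(z)=\mathrm{Ad}_k\bigl(a+zY(z)\bigr),\qquad k=\exp(z\zeta(z)).$$
Here $Y\in\mathfrak g_a$ and $\zeta\in\mathfrak g_a^\perp$ are analytic in $(z,s)$, and $Y(0)=(L_1)_{\mathfrak g_a}$.

Since $a$ is central in $\mathfrak g_a$, property (F2) shows that $Y(z)$ is isospectral for $z\ne0$. By continuity, so is $Y(0)$. By (F1)–(F3),
$$\omega[L(z)]=z\,\omega[Y(z)]-d\langle a+zY,k^{-1}dk\rangle .$$
We have $k^{-1}dk=z\,d\zeta+O(z^2)$ and $d\zeta\perp a$, so the last term is $O(z^2)$. By Lemma 5, $\omega[Y(z)]\to\omega[Y(0)]$ on a smaller ball as $z\to0^+$. Hence $\beta_1=\omega[Y(0)]$ there, and both conclusions extend to $S$ by analyticity.

For the second assertion, apply the first to $L^\vee$. ∎

## 3. Commuting polynomials

When we use the functions $p(L(z))$ for a Lax matrix $L$, the polynomial $p$ runs over a finite generating set of invariant polynomials that includes $|\cdot|^2$, and $z$ varies. These functions span a finite-dimensional space. We tacitly replace them by a basis of that space.

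### 3.1. A bracket identity

Let $\mathfrak g_+\oplus\mathfrak g_-$ be the eigenspace decomposition of an isometric involution of a compact Lie algebra. Let
$$L(z)=X+zY+z^2b,\qquad X,b\in\mathfrak g_-,\quad Y\in\mathfrak g_+ .$$
For invariant polynomials $p,q$, put $P=\nabla p(L(u))$ and $Q=\nabla q(L(v))$. Define
$$Y_1=\langle Y,[P_+,Q_+]\rangle,\quad Y_2=\langle Y,[P_-,Q_-]\rangle,\quad X_1=\langle X,[P_+,Q_-]\rangle,\quad X_2=\langle X,[P_-,Q_+]\rangle .$$

**Lemma 7.** *We have $uvY_1+uX_1+vX_2=0$. If $b=0$, then $X_1=X_2=Y_1=Y_2=0$.*

*Proof.* By continuity we may assume $u^2\ne v^2$. Define $B_1,B_2$ like $X_1,X_2$, with $b$ in place of $X$. Pair $[L(u),P]=0$ with $Q_\pm$, and pair $[L(v),Q]=0$ with $P_\pm$. This gives
$$uY_1+X_2+u^2B_2=0,\qquad uY_2+X_1+u^2B_1=0,$$
$$vY_1+X_1+v^2B_1=0,\qquad vY_2+X_2+v^2B_2=0 .$$
Eliminating $B_1$ and $B_2$, we get
$$(v^2-u^2)X_1=uv(uY_1-vY_2),\qquad(v^2-u^2)X_2=uv(uY_2-vY_1).$$
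The first claim follows. If $b=0$, the four equations give $uY_1=vY_2$ and $uY_2=vY_1$. So $Y_1=Y_2=0$, and then $X_1=X_2=0$. ∎

### 3.2. Reachable subalgebras

The Lie–Poisson bracket on $\mathfrak g$ is $\{f_1,f_2\}(x)=\langle x,[\nabla f_1,\nabla f_2]\rangle$. The projection $x\mapsto x_{\mathfrak k}$ is a Poisson map, and every $\mathfrak k$-invariant function commutes with every function of $x_{\mathfrak k}$.

The bracket, the Kirillov form and the restriction $\mathfrak g^*\to\mathfrak k^*$ are intrinsic on the dual spaces. So the next two propositions do not depend on the invariant scalar product, and we may change it in their proofs.

**Proposition 8.** *Let $\mathfrak m$ be reachable in $\mathfrak g$. There is a finite commutative set $\mathcal A$ of $\mathfrak m$-invariant polynomials on $\mathfrak g$ with the following property. If $\mathcal A$ is constant along a family $x$, then $x$ and $x_{\mathfrak m}$ are isospectral and*
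$$\omega[x]=\omega[x_{\mathfrak m}].$$

*Proof.* Suppose $\mathcal A_1$ works for $\mathfrak k\subset\mathfrak g$ and $\mathcal A_2$ works for $\mathfrak m\subset\mathfrak k$. Then $\mathcal A_1$, together with the functions $f(x_{\mathfrak k})$ for $f\in\mathcal A_2$, works for $\mathfrak m\subset\mathfrak g$. So it suffices to treat one step.

(S) Let $\mathfrak m=\mathfrak g_+$ for an involution $\sigma$, which we may take to be isometric. Use the $\mathfrak m$-invariant functions $p(x_-+zx_+)$. Their brackets are $Y_2+uvY_1+uX_1+vX_2$, which vanish by Lemma 7.

If these functions are constant along $x$, Proposition 6(i) gives
$$\omega[x_-+zx_+]=\omega[x_-]+z\,\omega[x_+].$$
By (F1), $\omega[x_-]=\omega[\sigma x_-]=-\omega[x_-]$, so $\omega[x_-]=0$. Now put $z=1$.

(I) Let $\mathfrak m=\mathfrak g_y$ with $y\in\mathfrak p\subset\tilde{\mathfrak g}$. Use the $\mathfrak m$-invariant functions $p(y+zx)$, where $p$ is an invariant of $\tilde{\mathfrak g}$. Their brackets are $uvY_1=0$.

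We have $\tilde{\mathfrak g}_y=\mathfrak g_y\oplus(\tilde{\mathfrak g}_y\cap\mathfrak p)$, so the projection of $x\in\mathfrak g$ to $\tilde{\mathfrak g}_y$ is $x_{\mathfrak m}$. The two parts of Proposition 6, with (F2), give $\omega[x]=\beta_1=\omega[x_{\mathfrak m}]$. ∎

### 3.3. Admissible subalgebras

**Proposition 9.** *Let $\mathfrak u$ be admissible in $\mathfrak g$. There is a finite set $\mathcal C$ of $\mathfrak u$-invariant polynomials on $\mathfrak g$ such that:*

1. *their pairwise brackets vanish on $(\mathfrak u')^\perp$;*
2. *every family $x$ in $(\mathfrak u')^\perp$ along which $\mathcal C$ is constant is isospectral and has $\omega[x]=0$.*

*Proof.* Put $\mathfrak k=\mathfrak m^\Gamma$ and $\mathfrak z=\mathfrak z(\mathfrak k)$. Then $\mathfrak u'=\mathfrak k'$.

The centraliser of $\mathfrak z$ in $\mathfrak m$ is the centraliser of a generic element of $\mathfrak z$, so it is a step. It is $\Gamma$-stable and has the same fixed algebra $\mathfrak k$. Replacing $\mathfrak m$ by it, we may assume that $\mathfrak z$ is central in $\mathfrak m$. By Proposition 8 we may also assume $\mathfrak g=\mathfrak m$: in general, pull the resulting polynomials back to $\mathfrak g$ and add $\mathcal A$.

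Choose a $\Gamma$-invariant scalar product and let $n=|\Gamma|$. For $x\in(\mathfrak k')^\perp$,
$$\sum_{\gamma\in\Gamma}\gamma x=n\,x_{\mathfrak k}=n\,x_{\mathfrak z}\quad\text{is central in }\mathfrak g.\tag{2}$$

Let $\Gamma$ act faithfully on $\mathbb R/\pi\mathbb Z$ by maps $u\mapsto\epsilon(\gamma)u+\text{const}$, with $\epsilon(\gamma)=\pm1$. Choose $\phi$ so that the points $\phi_\gamma=\gamma\phi$ are distinct and nonzero. Put
$$L(u)=\sum_\gamma\cot(u-\phi_\gamma)\,\gamma x .$$
Then $L(\kappa u)=\epsilon(\kappa)\,\kappa L(u)$ for $\kappa\in\Gamma$. Let $\mathcal C$ consist of the functions $p(L(u))$ and the linear coordinates of $x_{\mathfrak z}$. All are $\mathfrak k$-invariant, and the latter are Casimir functions.

*Brackets.* Let $P=\nabla p(L(u))$ and $Q=\nabla q(L(v))$. By continuity we may assume $u\notin\Gamma v$. The gradient of $p(L(u))$ in $x$ is $\sum_\gamma\cot(u-\phi_\gamma)\gamma^{-1}P$. So the bracket of $p(L(u))$ and $q(L(v))$ is
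$$\sum_{\gamma,\delta}\cot(u-\phi_\gamma)\cot(v-\phi_\delta)\,\langle\gamma x,[P,\gamma\delta^{-1}Q]\rangle .$$
With $\kappa=\gamma\delta^{-1}$ this becomes
$$\sum_\kappa\epsilon(\kappa)\Bigl\langle\sum_\gamma\cot(u-\phi_\gamma)\cot(\kappa v-\phi_\gamma)\,\gamma x,\ [P,\kappa Q]\Bigr\rangle .$$
By (2) and the identity $\cot A\cot B=\cot(B-A)(\cot A-\cot B)-1$, the inner sum equals
$$\cot(\kappa v-u)\bigl(L(u)-L(\kappa v)\bigr)-n\,x_{\mathfrak z}.$$
Now $L(u)$ commutes with $P$, $L(\kappa v)$ commutes with $\kappa Q$, and $x_{\mathfrak z}$ is central. So each of them is orthogonal to $[P,\kappa Q]$. This proves 1.

*Isotropy.* Put $z=\cot u$ and $z_\gamma=\cot\phi_\gamma$. Then
$$L(u)=nz\,x_{\mathfrak z}-(1+z^2)\sum_\gamma\frac{\gamma x}{z-z_\gamma}.$$
Let $\mathcal C$ be constant along a family $x$ in $(\mathfrak u')^\perp$. Since $x_{\mathfrak z}$ is constant and central, the polynomial
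$$R(z)=\sum_\gamma e_\gamma(z)\,\gamma x,\qquad e_\gamma(z)=\prod_{\delta\ne\gamma}(z-z_\delta),$$
is isospectral for real $z$ different from all $z_\gamma$. By continuity it is isospectral for all real $z$. Taking $z=z_\gamma$ shows that $x$ is isospectral and that $\omega[R(z_\gamma)]=e_\gamma(z_\gamma)\,\omega[x]$.

By Proposition 6, $\omega[R(z)]$ is a polynomial of degree at most $n-1$. Interpolation gives
$$\omega[R(z)]=\sum_\gamma e_\gamma(z)\,\omega[x].$$
Comparing leading coefficients by Proposition 6(i), we get $n\,\omega[x]=\omega[n\,x_{\mathfrak z}]=0$. This proves 2. ∎

Every abelian subalgebra is admissible: take for $\mathfrak m$ a Cartan subalgebra containing it, and $\Gamma=1$. In particular, Proposition 9 applies to $\mathfrak u=0$.

## 4. Proofs of Theorems 2, 3 and 4

### 4.1. The system on $T^*G$

Write points of $T^*G$ as $(g,\xi)$ in the left trivialisation, and put $\Phi=\mathrm{Ad}_g\xi$. The symplectic form is $d\vartheta$, where $\vartheta=\langle\xi,g^{-1}dg\rangle$.

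The maps $\Phi$ and $\xi$ are the momentum maps of left and right translations. They are Poisson up to sign, and functions of $\Phi$ commute with functions of $\xi$.

Let $\mathcal S$ be the span of the functions $p(L(z))$, where $p$ is an invariant of $\tilde{\mathfrak g}$ and
$$L(z)=ga+z\Phi+z^2b=\mathrm{Ad}_g\,\ell(z),\qquad\ell(z)=a+z\xi+z^2g^{-1}b .$$
These functions are invariant under left translations by $G_b$ and right translations by $G_a$. So they commute with all functions of $\Phi_{\mathfrak g_b}$ and of $\xi_{\mathfrak g_a}$. The coefficient of $z^2$ in $\frac12|L(z)|^2$ is
$$E_0=\tfrac12|\xi|^2+\langle b,ga\rangle\in\mathcal S .$$

**Proposition 10.** *The space $\mathcal S$ is commutative. If $\mathcal S$ is constant along a family $(g,\xi)$, then $\xi_{\mathfrak g_a}$ and $\Phi_{\mathfrak g_b}$ are isospectral, and along the family*
$$d\vartheta=\omega[\xi_{\mathfrak g_a}]-\omega[\Phi_{\mathfrak g_b}].\tag{3}$$

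*Proof.* Put $X=ga$. For $\mu,\mu'\in\mathfrak g$ and $\nu\in\mathfrak p$, equivariance gives, up to a common sign,
$$\{\langle\Phi,\mu\rangle,\langle\Phi,\mu'\rangle\}=\langle\Phi,[\mu,\mu']\rangle,\qquad\{\langle\Phi,\mu\rangle,\langle X,\nu\rangle\}=\langle X,[\mu,\nu]\rangle .$$
The components of $X$ commute. So the bracket of $p(L(u))$ and $q(L(v))$ is $uvY_1+uX_1+vX_2$ with $Y=\Phi$. It vanishes by Lemma 7.

Along the family, both $L(z)$ and $\ell(z)$ are isospectral. Since $\mathfrak p\perp\mathfrak g$, property (F3) gives
$$\omega[L(z)]=\omega[\ell(z)]-z\,d\vartheta .$$
The coefficient of $z^0$ in $\ell$ is the constant $a$, and the coefficient of $z^2$ in $L$ is the constant $b$. By Proposition 6(ii), the coefficients of $z$ in $\omega[\ell(z)]$ and $\omega[L(z)]$ are $\omega[\xi_{\mathfrak g_a}]$ and $\omega[\Phi_{\mathfrak g_b}]$, respectively. This gives (3). ∎

### 4.2. Reduction and counting

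The set $\mathcal N=G\times(c+\mathfrak v)$ is a level set of the momentum map of the right $H$-action, at an $H$-fixed value. Put $\eta=\xi-c$. On $\mathcal N$,
$$\vartheta=\langle\eta,g^{-1}dg\rangle+\langle c,g^{-1}dg\rangle .$$
So the reduced space $\mathcal N/H$ is $T^*(G/H)$ with the form $\omega_{\rm can}+\rho^*\Omega_c$.

Functions on $T^*G$ that are $H$-invariant descend to $\mathcal N/H$. The bracket of two descended functions is obtained by restricting their bracket to $\mathcal N$. Also,
$$E=E_0-\langle c,\xi\rangle+\tfrac12|c|^2 .$$

We use the following counting argument. Let $F$ be a finite set of analytic functions on a connected analytic symplectic manifold of dimension $2n$. On the open dense set where $dF$ has maximal rank, the level sets are analytic submanifolds with tangent spaces $\ker dF$. Suppose they are isotropic on an open dense subset. Then $F$ generates a complete algebra, and the rank is at least $n$. If $F$ is also commutative, the rank is exactly $n$, so $F$ contains $n$ independent commuting functions.

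An analytic submanifold of $\mathcal N/H$ lifts locally to a family in $\mathcal N$. It therefore suffices to prove that $d\vartheta=0$ along the families in $\mathcal N$ on which our integrals are constant.

### 4.3. Proof of Theorem 2

Put $\mathfrak k=\mathfrak g_a\cap\mathfrak g_c$. Take the following functions:

- the functions in $\mathcal S$;
- the components of $\Phi_{\mathfrak g_b}$;
- the functions $p(c+z\xi_{\mathfrak g_a})$, where $p$ is an invariant of $\mathfrak g$;
- the functions $q(\xi_{\mathfrak k})$, where $q$ runs over generators of $\mathbb R[\mathfrak k]^H$.

They are all $H$-invariant and commute with $E_0$. They are also invariant under right translation by $\exp(tc)$, so they commute with $\langle c,\xi\rangle$. Hence they descend to polynomial integrals of $E$.

Consider a family in $\mathcal N$ on which they are constant. Invariants of a compact group separate its orbits, so $\xi_{\mathfrak k}$ lies in one $H$-orbit. Locally we can change the lift by a family in $H$ so that $\xi_{\mathfrak k}$ is constant. Apply (3), and then Proposition 6 to $c+z\xi_{\mathfrak g_a}$ in the algebra $\mathfrak g_a$. We obtain
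$$d\vartheta=\omega[\xi_{\mathfrak g_a}]=\omega[\xi_{\mathfrak k}]=0 .$$
The theorem follows from §4.2. ∎

### 4.4. Proof of Theorem 3

**Hypothesis (i).** Apply Proposition 9 to $\mathfrak u\subset\mathfrak g_a$ to get $\mathcal C$, and to $0\subset\mathfrak g_b$ to get $\mathcal C_0$. Take the functions
$$\mathcal S,\qquad\mathcal C(\xi_{\mathfrak g_a}),\qquad\mathcal C_0(\Phi_{\mathfrak g_b}),\qquad\langle c,\xi\rangle .\tag{4}$$
They are $H$-invariant, because $H$ is connected.

We have $\mathfrak u'=\mathfrak h'$ and $c\perp\mathfrak h'$. So $\xi_{\mathfrak g_a}\in(\mathfrak u')^\perp$ on $\mathcal N$. By Propositions 9 and 10, and since $c\in\mathfrak u$, the functions (4) commute on $\mathcal N$. Their span contains $E$ up to a constant. Along a family in $\mathcal N$ on which they are constant, both terms on the right of (3) vanish. Now apply §4.2.

For the remaining statements we reformulate the definition of an integrable pair. The $G$-invariant polynomial functions on $T^*(G/H)$ are the elements of $\mathbb R[\mathfrak v]^H$. By §4.2 their bracket is $\pm\langle x,[\nabla f_1,\nabla f_2]\rangle$.

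**Claim.** *A finite commutative set $\mathcal B\subset\mathbb R[\mathfrak v]^H$ and the components of $\Phi$ generate a complete algebra on $(T^*(G/H),\omega_{\rm can})$ if and only if the following holds:*

$(*)$ *There is an open dense $V\subset\mathfrak v$ such that $\omega[x]=0$ for every isospectral family $x$ in $V$ along which $\mathcal B$ is constant.*

*Proof of the claim.* If $\Phi=\mathrm{Ad}_gx$ is constant along a family $(g,x)$, then $x$ is isospectral and (F3) gives $d\vartheta=\omega[x]$. So $(*)$ implies completeness by §4.2.

Conversely, assume completeness. The set where $\ker d\mathcal B\cap\ker d\Phi$ is isotropic is $G$-invariant. Its interior is therefore $G\times_HV$ with $V$ open and dense. Given a family $x$ as in $(*)$, choose locally a family $g$ with $\mathrm{Ad}_gx$ constant. The family $[g,x]$ is tangent to these isotropic kernels, so $\omega[x]=d\vartheta=0$. This proves the claim.

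**Hypothesis (ii).** Put $\mathfrak w=\mathfrak m'\cap(\mathfrak h')^\perp$. The claim, applied to the given integrable pair, provides $\mathcal B$ and an open dense $V\subset\mathfrak w$. Let $\mathcal C$ consist of the set $\mathcal A$ of Proposition 8 for $\mathfrak m\subset\mathfrak g_a$, together with the functions $f(x_{\mathfrak w})$ for $f\in\mathcal B$.

We have $\mathfrak u=\mathfrak h'\oplus\mathfrak z(\mathfrak u)$, and $\mathfrak z(\mathfrak u)$ is central in $\mathfrak m$. So these functions are $\mathfrak u$-invariant. If $x\in(\mathfrak u')^\perp$, then $x_{\mathfrak m}\in\mathfrak w\oplus\mathfrak z(\mathfrak m)$, so their brackets vanish at $x$. If they are constant along a family $x$ in $(\mathfrak u')^\perp$ with $x_{\mathfrak w}\in V$, then
$$\omega[x]=\omega[x_{\mathfrak m}]=\omega[x_{\mathfrak w}]=0 .$$
Since $\mathfrak w\subset\mathfrak v$, the condition $\xi_{\mathfrak w}\in V$ defines an open dense subset of $\mathcal N$. The argument for (i) applies on this subset.

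Finally, let $a=c=0$. Under either hypothesis, $\mathcal C|_{\mathfrak v}$ is a commutative subset of $\mathbb R[\mathfrak v]^H$ that satisfies $(*)$. So $(G,H)$ is an integrable pair. ∎

**Remark.** Under hypothesis (i), the proof shows that every analytic submanifold of every level set of the integrals (4) is isotropic, including in the singular level sets.

### 4.5. Proof of Theorem 4

The momentum map of the action of $G\times G$ on $T^*G$ is $J=(\Phi,-\xi)$. We have $T^*(G/\!/U)=J^{-1}(\mathfrak u^\perp)/U$, and the geodesic Hamiltonian is $\frac14|J|^2$.

Take $\mathcal C$ from Proposition 9 for $\mathfrak u\subset\mathfrak g\oplus\mathfrak g$. The functions $\mathcal C(J)$ descend to commuting polynomial integrals. Along a family in $J^{-1}(\mathfrak u^\perp)$ on which they are constant, (F1) and (F3) give
$$0=\omega[J]=\omega[\Phi]-\omega[\xi]=-d\vartheta .$$
The counting argument of §4.2 completes the proof. ∎

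## 5. Proof of Theorem 1

A step in an ideal, added to the complementary ideal, is a step in the whole algebra. In cases (a), (c) and (d) we verify hypothesis (i) of Theorem 3.

### Case (a)

We use the following facts from the classification of Borel and de Siebenthal [6].

- A maximal proper subalgebra of maximal rank in a compact simple Lie algebra is either symmetric or one of
$$A_2\subset G_2,\quad2A_2\subset F_4,\quad3A_2\subset E_6,\quad A_2+A_5\subset E_7,\quad A_8,\ A_2+E_6,\ 2A_4\subset E_8 .\tag{5}$$
- Each subalgebra in (5) is the fixed algebra of an inner automorphism of order 3 or 5.
- Type $A$ has no proper semisimple subalgebra of maximal rank. In $E_6$ the only ones are $A_1+A_5$ and $3A_2$.
- $E_8$ is not a proper closed subsystem of any irreducible root system.

The normaliser of $\mathfrak h$ has maximal rank and contains the commuting elements $a$ and $c$. So it contains a Cartan subalgebra $\mathfrak t$ of $\mathfrak g$ with $a,c\in\mathfrak t$. Put $\mathfrak k=\mathfrak h+\mathfrak t\subset\mathfrak g_a$. Then
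$$\mathfrak k'\subset\mathfrak h\subset\mathfrak h+\mathbb Rc\subset\mathfrak k .$$
It suffices to write $\mathfrak k=\mathfrak m^\Gamma$ with $\mathfrak m$ reachable in $\mathfrak g_a$ and $\Gamma$ finite cyclic.

Choose a reachable $\mathfrak m\subset\mathfrak g_a$ of least dimension containing $\mathfrak k$, and let $\mathfrak m_i$ be its simple ideals. Since $\mathfrak k$ has maximal rank,
$$\mathfrak k=\mathfrak z(\mathfrak m)\oplus\bigoplus_i\mathfrak k_i,\qquad\mathfrak k_i=\mathfrak k\cap\mathfrak m_i .$$
By minimality, $\mathfrak k_i$ lies in no proper symmetric subalgebra of $\mathfrak m_i$ and centralises no nonzero element of $\mathfrak m_i$. In particular, it is semisimple.

Suppose $\mathfrak k_i\ne\mathfrak m_i$. Then $\mathfrak k_i$ lies in a subalgebra from (5). Either it equals that subalgebra, or $\mathfrak m_i=\mathfrak e_8$ and $\mathfrak k_i$ has type $A_2+A_1+A_5$ or $4A_2$. We exclude these two types.

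For type $A_2+A_1+A_5$, let $\alpha$ be a root of the factor $A_1$. Consider the inner involution that acts on the root space of $\beta$ by $(-1)^{\beta(\alpha^\vee)}$. It is nontrivial on $\mathfrak e_8$ and fixes $\mathfrak k_i$. This contradicts minimality.

For type $4A_2$, the last fact above shows that $\mathfrak m_i$ is an ideal of $\mathfrak g$. Since $\mathfrak k_i\subset\mathfrak k'\subset\mathfrak h$, we have $\mathfrak h\cap\mathfrak m_i=\mathfrak k_i$. This is excluded by hypothesis.

So each $\mathfrak k_i$ is the fixed algebra of an automorphism of $\mathfrak m_i$ of order 1, 3 or 5. The product of these automorphisms, extended by the identity on $\mathfrak z(\mathfrak m)$, generates the required group $\Gamma$.

### Case (b)

Here $\mathfrak h=\mathfrak g_a$, so $\xi_{\mathfrak g_a}=c$ on $\mathcal N$. In particular, $E-E_0$ is constant on $\mathcal N$.

The functions $\mathcal S$ and $\mathcal C_0(\Phi_{\mathfrak g_b})$ of §4.4 commute. They are invariant under right translations by the whole group $G_a$, so $H$ need not be connected. By (3) and Proposition 9, $d\vartheta=0$ along every family in $\mathcal N$ on which they are constant. Now apply §4.2.

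### Case (c)

Let $\Gamma_0$ be the group generated by the given automorphism $\theta$, or by the two involutions $\sigma_1,\sigma_2$. In the second case put $\theta=\sigma_1\sigma_2$.

The group $\operatorname{Aut}\mathfrak g$ is compact. So the identity component of the closure of $\langle\theta\rangle$ is a torus $T_0$ of inner automorphisms. It is normalised by $\Gamma_0$ and contains a positive power of $\theta$. Its fixed algebra is $\mathfrak g_y$ for a generic $y\in\operatorname{Lie}T_0\subset\mathfrak g$.

Since $a\in\mathfrak h\subset\mathfrak g_y$, we have $y\in\mathfrak g_a$. So $\mathfrak m=\mathfrak g_a\cap\mathfrak g_y$ is a step in $\mathfrak g_a$. The group $\Gamma_0$ preserves $\mathfrak m$ and acts on it through a finite cyclic or dihedral group, with fixed algebra $\mathfrak h$. Thus $\mathfrak h=\mathfrak h+\mathbb Rc$ is admissible in $\mathfrak g_a$.

### Case (d)

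We show that $\mathfrak h$ is reachable in $\mathfrak g_a$. The given subset commutes with $a$. The centraliser of $a$ in $O(n)$, $U(n)$ or $Sp(n)$ is a product of groups of these three kinds. Working factor by factor, we may assume $a=0$.

Let $V$ be the defining module over $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$, and let $\mathfrak u(V)$ be the Lie algebra of its isometry group. Decompose $V=\bigoplus_jW_j^{m_j}$ into isotypic components under the group generated by the subset. Then
$$\mathfrak h=\bigoplus_j\mathfrak u(m_j,D_j),$$
where $D_j\in\{\mathbb R,\mathbb C,\mathbb H\}$ is the commuting division algebra of $W_j$.

For an orthogonal splitting, $\mathfrak u(V_1)\oplus\mathfrak u(V_2)\subset\mathfrak u(V_1\oplus V_2)$ is a step of type (S). So we may assume $V=W^m$, with commuting algebra $D$.

The space $W$ is an orthogonal sum of mutually isomorphic irreducible $(D,\mathbb F)$-bimodules $W_0$. Indeed, for $\mathbb F\ne\mathbb C$ the algebra $D\otimes_{\mathbb R}\mathbb F^{\rm op}$ is simple, and for $\mathbb F=\mathbb C$ the algebra $D$ consists of scalars. Hence $\mathfrak h$ lies in the diagonal of a block-diagonal sum of copies of $\mathfrak u(W_0^m)$. This diagonal is reachable, by successive involutions that exchange two summands.

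The remaining inclusion $\mathfrak h\subset\mathfrak u(W_0^m)$ is either an equality or one of the chains
$$\mathfrak u(m)\subset\mathfrak{so}(2m),\qquad\mathfrak{sp}(m)\subset\mathfrak u(2m)\subset\mathfrak{so}(4m),$$
$$\mathfrak u(m)\subset\mathfrak{sp}(m),\qquad\mathfrak{so}(m)\subset\mathfrak u(m)\subset\mathfrak{sp}(m).$$
Every inclusion here is a step of type (S). This completes the proof of Theorem 1. ∎
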